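\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\gexp}{gexp}

\begin{document}

\title[Law of large numbers in Alexandrov spaces]{A short proof of the law of large numbers for discrete-time gradient flows in Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C23, 60F15, 90C25}
\keywords{Alexandrov space, convex function, resolvent, law of large numbers}

\begin{abstract}
We give a short proof of the Ohta--P\'alfia law of large numbers for random convex functions on Alexandrov spaces with an upper or lower curvature bound, and of its deterministic counterpart.
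Both curvature bounds are handled by one Taylor estimate in the model plane, and no martingales are used.
The step size hypothesis of the original statement gives mean-square convergence, but is too weak for almost sure convergence.
Our proof gives almost sure convergence for exactly those step sizes for which the statement is true.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the discrete-time gradient flows of Ohta and P\'alfia \cite{OP}.
Let $G$ be a closed convex subset of an Alexandrov space $(X,d)$.
For a convex function $f$ on $G$ and $\lambda>0$, one step of the flow is
\begin{equation}\label{eq:Jup}
J^f_\lambda(x):=\argmin_{z\in G}\Big\{f(z)+\frac{1}{2\lambda}d(x,z)^2\Big\}
\end{equation}
if the curvature is bounded above, and
\begin{equation}\label{eq:Jlow}
J^f_\lambda(x):=\gexp_x\big(\lambda\nabla(-f)(x)\big)
\end{equation}
if it is bounded below, where $\gexp$ is the gradient exponential map.

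There are two principal results in \cite{OP} (we follow the arXiv version).
The deterministic one says that cycling through the resolvents of Lipschitz convex functions $f_1,\dots,f_n$ leads to a minimizer of their sum.
We prove it, with its original hypotheses, as Theorem~\ref{T:cyc}.
The stochastic one, \cite[Theorem~6.7]{OP}, extends Sturm's law of large numbers \cite{St}.
It concerns i.i.d.\ random functions $f_k$ that are $L$-Lipschitz and $K$-convex with $K>0$, and asserts that the sequence
\[ S_{k+1}:=J^{f_k}_{\lambda_k}(S_k) \]
converges almost surely to the minimizer of $\E f_0$ whenever $K\lambda_k<1$, $\lambda_k\to0$ and $\sum_k\lambda_k=\infty$.

This assertion needs a correction.
The argument in \cite{OP} establishes mean-square convergence, and almost sure convergence fails on an interval for $\lambda_k=1/\log(k+3)$ (Example~\ref{E:log}).
We prove all that is true of it.
Theorem~\ref{T:LLN} gives mean-square convergence under the original hypotheses.
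It also gives almost sure convergence under an explicit condition \eqref{eq:S} on the steps, which holds if $\sum_k\lambda_k^2<\infty$ or $\lambda_k\log k\to0$.
Proposition~\ref{P:sharp} shows that the assertion is false for every step sequence violating \eqref{eq:S}.

Later almost sure results for convex functions, such as \cite{Ba2,Pi1,PiPo}, treat nonpositively curved spaces under weaker assumptions on the functions.
They use square-summable steps and supermartingale arguments in the tradition of Robbins and Siegmund \cite{RS}.
For squared distance functions, see also \cite{BBS,Pi2,Yo}, which go beyond the boundedness and convexity assumed here.

Our proof has two parts.
The geometric part reads the basic estimate for $J^f_\lambda$ off a single comparison triangle.
One side of the inequality \eqref{eq:model} below handles \eqref{eq:Jup}, and the other side handles \eqref{eq:Jlow}.
Under an upper bound this removes tangent cones and the first variation formula from the argument.
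Under a lower bound it removes Petrunin's estimate for semi-concave functions along $\gexp$ \cite[Lemma~4.3]{OP}, and with it the hypothesis $\partial X=\emptyset$.
The second part observes that a block of consecutive steps obeys the same estimate as one step for the weighted sum of the functions.
Taking a cycle as the block gives the deterministic theorem.
Taking blocks of a fixed small duration reduces the law of large numbers to sums of independent bounded real random variables.
No supermartingale theorem or theory of normal integrands is needed, nor is the measurability assumption made in \cite{OP} for \eqref{eq:Jlow}.

Several ideas are borrowed.
The one-step estimate itself is that of \cite[Lemma~4.6]{OP}, and our differential inequality along $\gexp$ is modeled on the proof of the radial comparison theorem \cite{PP,AKP}.
Freezing the point during a cycle is the method of \cite{NB,Ba1,LP,OP}; see \cite{AGS} for longer blocks of inductive means.
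Blocks of fixed duration, and the sufficiency of $\lambda_k\log k\to0$, are classical in Euclidean stochastic approximation \cite{KC,Be,WCK}.
Separating the largest coefficients of a random sum comes from the study of Rademacher sums \cite{MS}.
We have not seen the criterion \eqref{eq:S} stated before.

\section{Alexandrov spaces}\label{S:Alex}

See \cite{BBI,AKP} for background.
Throughout, $(X,d)$ is a complete geodesic space, geodesics are minimal and parametrized on $[0,1]$, and $d_x:=d(x,\cdot)$.
Given $z,x,y\in X$, let $\tilde z\tilde x\tilde y$ be a triangle with the same side lengths in the model plane $\mathbb{M}^2(\kappa)$; if $\kappa>0$, the perimeter must be less than $2\pi/\sqrt\kappa$.
Let $\tilde\gamma$ be its side from $\tilde z$ to $\tilde y$.
The curvature of $X$ is \emph{bounded above by $\kappa$} if
\begin{equation}\label{eq:comp}
d(x,\gamma(s))\le d(\tilde x,\tilde\gamma(s)),\qquad s\in[0,1],
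\end{equation}
for all such triples and all geodesics $\gamma$ from $z$ to $y$.
It is \emph{bounded below by $\kappa$} if the reverse inequality holds.

We fix a nonempty, closed, geodesically convex set $G\subset X$ and work in one of two cases:
\begin{enumerate}
\item[(I)] the curvature is bounded above by $\kappa$, and $\diam G<\pi/(2\sqrt\kappa)$ if $\kappa>0$;
\item[(II)] the curvature is bounded below by $\kappa$, $\dim X<\infty$, and $\diam G<\infty$ if $\kappa<0$.
\end{enumerate}
These are the hypotheses of \cite[Definition~5.3]{OP} without $\partial X=\emptyset$.
Weakening the curvature bound, we may assume $\kappa\ge0$ in (I) and $\kappa\le0$ in (II).
In case (II), closed bounded sets are compact \cite[Chapter~10]{BBI}.

\begin{lemma}\label{L:model}
Let $d(z,y),d(x,y)\le R$, where $R<\pi/(2\sqrt\kappa)$ if $\kappa>0$.
Put $P:=\langle\log_{\tilde z}\tilde x,\log_{\tilde z}\tilde y\rangle$, computed in $\mathbb{M}^2(\kappa)$.
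Then
\begin{gather}
\frac{d}{ds}\Big|_{s=0}d(\tilde x,\tilde\gamma(s))^2=-2P,\label{eq:der}\\
0\le d(x,y)^2-d(z,y)^2+2P\le A\,d(z,x)^2,\label{eq:model}
\end{gather}
where $A:=1$ if $\kappa\ge0$, and $A:=R\sqrt{-\kappa}\coth(R\sqrt{-\kappa})\ge 1$ if $\kappa<0$.
\end{lemma}

\begin{proof}
In $\mathbb{M}^2(\kappa)$ the gradient of $d_p^2$ at $\tilde z$ is $-2\log_{\tilde z}p$.
For $p=\tilde x$ this gives \eqref{eq:der}.
For $p=\tilde y$ it shows that the middle term of \eqref{eq:model} is the remainder in the first order Taylor expansion of $d_{\tilde y}^2$ along the side from $\tilde z$ to $\tilde x$.
This side lies in the convex ball of radius $R$ about $\tilde y$.
At distance $r\le R$ from $\tilde y$, the Hessian of $d_{\tilde y}^2/2$ has radial eigenvalue $1$.
Its other eigenvalue is $r\sqrt\kappa\cot(r\sqrt\kappa)$, $1$ or $r\sqrt{-\kappa}\coth(r\sqrt{-\kappa})$, according to the sign of $\kappa$.
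Both lie in $(0,A]$.
\end{proof}

\section{Convex functions and gradient vectors}\label{S:convex}

A function $h:G\to\R$ is \emph{$K$-convex} if
\[ h(\gamma(s))\le(1-s)h(\gamma(0))+sh(\gamma(1))-\frac K2s(1-s)d(\gamma(0),\gamma(1))^2 \]
along all geodesics in $G$, and \emph{convex} if this holds with $K=0$.
Let $K>0$.
Taking $s=1/2$ shows that if $h$ is $L$-Lipschitz, then $\diam G\le 4L/K$.
It also shows that if $h$ is continuous and bounded below, then every minimizing sequence is Cauchy, and so converges to a unique minimizer $y$.
Letting $s\to0$ on a geodesic from $y$ gives
\begin{equation}\label{eq:growth}
h(x)-h(y)\ge\frac K2d(x,y)^2,\qquad x\in G.
\end{equation}
In case (I), by \eqref{eq:comp} and the Hessian computed above, $d_x^2$ is $K'$-convex on $G$ for some $K'>0$ and all $x\in G$.

Tangent cones enter only in case (II), where they are needed to define \eqref{eq:Jlow}.
We recall the defining property of gradients and the first variation inequality; see \cite[\S\S1--2]{Pet}, \cite{AKP} and \cite[\S3]{OP}.
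Let $h$ be either $d_x^2/2$, or $-f$ with $f:G\to\R$ convex and $L$-Lipschitz.
The gradient vector $\nabla h(z)$ satisfies
\[ (h\circ\gamma)'(0+)\le\langle\nabla h(z),\dot\gamma(0)\rangle \]
for every geodesic $\gamma$ from $z$ in the domain of $h$.
The length of $\nabla(-f)(z)$ is the descending slope of $f$, hence at most $L$.
If a curve $\xi$ has right velocity $\xi^+(t)$ and $\gamma$ is a geodesic from $\xi(t)$ to $y$, then the upper right derivative $D^+d(\xi(t),y)^2$ is at most $-2\langle\xi^+(t),\dot\gamma(0)\rangle$.
Together these give, for $c>0$,
\begin{equation}\label{eq:chain}
\xi^+(t)=c\,\nabla h(\xi(t))\quad\Longrightarrow\quad D^+d(\xi(t),y)^2\le-2c\,(h\circ\gamma)'(0+).
\end{equation}

\section{Resolvent maps}\label{S:J}

Let $f:G\to\R$ be convex and $L$-Lipschitz, and let $x\in G$.
In case (I) we define $J^f_\lambda(x)$ by \eqref{eq:Jup}; the minimizer exists and is unique by Section~\ref{S:convex}.
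In case (II) we use \eqref{eq:Jlow}.
By the construction of the gradient exponential map \cite[\S3.1]{Pet}, the curve $\xi(t)=\gexp_x(tv)$ is locally Lipschitz for $t>0$ and satisfies
\begin{equation}\label{eq:gexp}
d(x,\xi(t))\le t|v|,\qquad \xi^+(0)=v,\qquad \xi^+(t)=\frac1t\nabla\Big(\frac{d_x^2}{2}\Big)(\xi(t))\quad(t>0).
\end{equation}

All steps will be bounded by some $\Lambda<\infty$.
From now on $A$ is the constant of Lemma~\ref{L:model}, with $R=\diam G+L\Lambda$ when $\kappa<0$.

\begin{lemma}[One step]\label{L:step}
For $x,y\in G$ and $0<\lambda\le\Lambda$, we have $d(x,J^f_\lambda(x))\le2L\lambda$ and
\[ d(J^f_\lambda(x),y)^2\le d(x,y)^2-2\lambda[f(x)-f(y)]+4AL^2\lambda^2. \]
\end{lemma}

\begin{proof}
(I) Put $z:=J^f_\lambda(x)$.
Comparing $z$ with $x$ in \eqref{eq:Jup} gives
\[ d(x,z)^2\le2\lambda[f(x)-f(z)]\le2L\lambda\,d(x,z), \]
so $d(x,z)\le 2L\lambda$.
Next compare $z$ with the points $\gamma(s)$ of the geodesic from $z$ to $y$.
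By the convexity of $f$ and \eqref{eq:comp},
\[ 0\le 2\lambda s[f(y)-f(z)]+d(\tilde x,\tilde\gamma(s))^2-d(\tilde x,\tilde z)^2. \]
Dividing by $s\to0$, we get $P\le\lambda[f(y)-f(z)]$ from \eqref{eq:der}.
The left inequality in \eqref{eq:model} now gives
\[ d(z,y)^2\le d(x,y)^2-2\lambda[f(z)-f(y)], \]
and replacing $f(z)$ by $f(x)$ costs at most $4L^2\lambda^2$.

(II) Let $\xi(t):=\gexp_x(t\nabla(-f)(x))$, so that $d(x,\xi(t))\le Lt$.
Put
\[ u(t):=d(\xi(t),y)^2,\qquad q(t):=\frac{u(t)-u(0)}{t}. \]
At $t=0$, \eqref{eq:chain} with $h=-f$ and the convexity of $f$ give
\[ \limsup_{t\to0}q(t)\le2[f(y)-f(x)]. \]
For $0<t\le\lambda$, let $\gamma$ be a geodesic from $z:=\xi(t)$ to $y$ and let $h=d_x^2/2$.
The reverse of \eqref{eq:comp} is an equality at $s=0$, so $(h\circ\gamma)'(0+)\ge-P$ by \eqref{eq:der}.
Hence \eqref{eq:gexp}, \eqref{eq:chain} and the right inequality in \eqref{eq:model} give
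\[ D^+u(t)\le\frac{2P}{t}\le\frac{u(t)-u(0)+A(Lt)^2}{t}=q(t)+AL^2t. \]
Thus the locally Lipschitz function $q$ satisfies $q'=(u'-q)/t\le AL^2$ almost everywhere.
Therefore $q(\lambda)\le2[f(y)-f(x)]+AL^2\lambda$, which implies the claim.
\end{proof}

The two cases need no further geometric distinction.
As in \cite{OP}, we assume in case (II) that all iterates considered below stay in $G$.

\begin{lemma}[A block of steps]\label{L:block}
Let $x_{k+1}=J^{f_k}_{\lambda_k}(x_k)$, with each $f_k$ convex and $L$-Lipschitz.
For $p\le r$ put $\sigma:=\sum_{p\le k<r}\lambda_k$.
Then $d(x_p,x_r)\le2L\sigma$ and, for all $y\in G$,
\[ d(x_r,y)^2\le d(x_p,y)^2-2\sum_{p\le k<r}\lambda_k[f_k(x_p)-f_k(y)]+C\sigma^2,\qquad C:=8AL^2. \]
\end{lemma}

\begin{proof}
Sum both estimates of Lemma~\ref{L:step} over $k$.
Then use $\sum\lambda_k^2\le\sigma^2$ and $|f_k(x_k)-f_k(x_p)|\le2L^2\sigma$.
\end{proof}

\section{Cyclic proximal and sub-gradient methods}\label{S:cyc}

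The two parts of the next theorem are the convergence statements of \cite[Theorem~5.5 and Proposition~5.7]{OP}.

\begin{theorem}\label{T:cyc}
Let $f_1,\dots,f_n:G\to\R$ be convex and $L$-Lipschitz, let $f:=\sum_if_i$, and let $\lambda_k>0$ satisfy $\sum_k\lambda_k=\infty$.
Starting from $x_0\in G$, put $x_{kn+i}:=J^{f_i}_{\lambda_k}(x_{kn+i-1})$ for $k\ge0$ and $1\le i\le n$.
Then $x_m$ converges to a minimizer of $f$ under either of the following assumptions:
\begin{enumerate}
\item[(a)] $X$ is locally compact, $f$ attains its infimum, and $\sum_k\lambda_k^2<\infty$;
\item[(b)] $f$ is $K$-convex for some $K>0$, and $\lambda_k\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $d(x_{kn},x_{kn+i})\le2Ln\lambda_k\to0$, it suffices to consider $x_{kn}$.
Let $y$ be any minimizer and $a_k:=d(x_{kn},y)^2$.
Lemma~\ref{L:block} for one cycle reads
\[ a_{k+1}\le a_k-2\lambda_k[f(x_{kn})-f(y)]+Cn^2\lambda_k^2. \]

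(a) The sequence $a_k+Cn^2\sum_{l\ge k}\lambda_l^2$ is non-increasing, so $a_k$ converges.
Telescoping gives $\sum_k\lambda_k[f(x_{kn})-f(y)]<\infty$, so $f(x_{kn})\to f(y)$ along a subsequence.
By the Hopf--Rinow theorem, a further subsequence of the bounded sequence $x_{kn}$ converges to a minimizer.
With this minimizer as $y$, the limit of $a_k$ is $0$.

(b) Let $\varepsilon>0$.
For large $k$ we have $K\lambda_k<1$ and $Cn^2\lambda_k\le K\varepsilon$, so \eqref{eq:growth} gives $a_{k+1}-\varepsilon\le(1-K\lambda_k)(a_k-\varepsilon)$.
As $\sum_k\lambda_k=\infty$, we get $\limsup_k a_k\le\varepsilon$.
\end{proof}

\section{Law of large numbers}\label{S:LLN}

Let $G$ be separable and $K>0$.
Let $f_0,f_1,\dots$ be i.i.d.\ random $K$-convex, $L$-Lipschitz functions on $G$ with distribution $\mu$, such that each $f_k(x)$ is an integrable random variable.
(Evaluations are measurable for the $\sigma$-field of \cite{OP}, since $f(x)=\lim_{r\to0}\inf_{B(x,r)}f$.)
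The function $g(x):=\E f_0(x)$ is again $K$-convex and $L$-Lipschitz.
Its minimizer is the \emph{expectation} $\E\mu$, and $D:=\diam G$ is finite.

Let $\lambda_k>0$ satisfy $\lambda_k\to0$ and $\sum_k\lambda_k=\infty$.
We regard $t_k:=\sum_{i<k}\lambda_i$ as time, and group the steps into the windows
\[ W_j:=\{k: j\le t_k<j+1\}. \]
For $\delta\in(0,1)$, let $m_j(\delta)$ be the largest $m\in\{0,\dots,\#W_j\}$ such that the $m$ largest steps in $W_j$ add up to at most $\delta$.
Our condition is
\begin{equation}\label{eq:S}
\sum_j2^{-m_j(\delta)}<\infty\quad\text{for every }\delta\in(0,1).\tag{S}
\end{equation}
The sum of all steps in $W_j$ tends to $1$.
So for large $j$ the $m_j(\delta)+1$ largest steps exist and add up to more than $\delta$, whence
\[ m_j(\delta)+1>\frac{\delta}{\max_{k\in W_j}\lambda_k},\qquad
 2^{-m_j(\delta)}\le\frac1{m_j(\delta)+1}<\frac1{\delta^2}\sum_{k\in W_j}\lambda_k^2, \]
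the last by the Cauchy--Schwarz inequality.
The first bound shows that always $m_j(\delta)\to\infty$.
Since $k\ge j/\Lambda$ on $W_j$, it also shows that $\lambda_k\log k\to0$ implies $m_j(\delta)/\log j\to\infty$, and hence \eqref{eq:S}.
The second shows that $\sum_k\lambda_k^2<\infty$ implies \eqref{eq:S}.

\begin{theorem}[Law of large numbers]\label{T:LLN}
In case {\rm(I)} or {\rm(II)}, fix $S_0\in G$ and put $S_{k+1}:=J^{f_k}_{\lambda_k}(S_k)$.
Then $\E\,d(S_k,\E\mu)^2\to0$.
If \eqref{eq:S} holds, then also $S_k\to\E\mu$ almost surely.
\end{theorem}

In case (II) we do not assume that $S_k$ is measurable.
If it is not, $\E\,d(S_k,\E\mu)^2$ is the outer expectation, which is monotone and subadditive.

\begin{proof}
Put $y:=\E\mu$, fix an integer $N>\max\{1,K\}$, and let $\tau:=1/N$.
Cut time into blocks
\[ I_j:=\{k:j\tau\le t_k<(j+1)\tau\}\subset W_{\lfloor j/N\rfloor}. \]
Their durations $\sigma_j:=\sum_{k\in I_j}\lambda_k$ tend to $\tau$, so we may restrict to large $j$ with $0<\sigma_j\le\min\{1,1/K\}$.
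Put $p_j:=\min I_j$, $u_j:=d(S_{p_j},y)^2$ and
\[ Z_j(x):=\sum_{k\in I_j}\lambda_k\big[(g-f_k)(x)-(g-f_k)(y)\big]. \]
Lemma~\ref{L:block} and \eqref{eq:growth} for $g$ give
\begin{equation}\label{eq:rec}
u_{j+1}\le(1-K\sigma_j)u_j+2Z_j(S_{p_j})+C\sigma_j^2.
\end{equation}

\emph{The noise at a fixed point.}
For fixed $x$, we have $Z_j(x)=2LD\sum_{k\in I_j}\lambda_k\zeta_k$ with independent, centered $\zeta_k\in[-1,1]$.
Let $\delta\in(0,1)$ and $m:=m_{\lfloor j/N\rfloor}(\delta)$, which is positive for large $j$.
The $m$ largest steps of the window contribute at most $\delta$ to $|\sum\lambda_k\zeta_k|$.
The other steps are at most $\delta/m$ each, so their squares sum to at most $\delta/m$ over $I_j$.
Apply to these steps Hoeffding's inequality \cite{Ho},
$\Pb(|\sum\lambda_k\zeta_k|>s)\le2\exp(-s^2/(2\sum\lambda_k^2))$, with $s=2\sqrt\delta$.
We obtain
\begin{equation}\label{eq:tail}
\Pb\big(|Z_j(x)|>6LD\sqrt\delta\big)\le2e^{-2m}\le2^{1-m}.
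\end{equation}

\emph{The noise at $S_{p_j}$.}
We find random variables $Y_j$ with $|Z_j(S_{p_j})|\le Y_j\le2LD$ such that, for each $\eta>0$ and some $M$ independent of $j$,
\begin{equation}\label{eq:Y}
\Pb(Y_j>\eta)\le M\sup_{x\in G}\Pb(|Z_j(x)|>\eta/2).
\end{equation}
In case (II), $G$ is compact and $Z_j$ is $2L$-Lipschitz.
Take $Y_j:=\max_G|Z_j|$, and let $M$ be the size of a finite $\eta/(4L)$-net.
In case (I), fix a dense sequence in $G$, and select its first point at which the function in \eqref{eq:Jup} is within $1/n$ of its infimum.
This point is measurable in $(f,x)$, and it tends to $J^f_\lambda(x)$ as $n\to\infty$ by Section~\ref{S:convex}.
So $S_{p_j}$ is a measurable function of $(f_k)_{k<p_j}$, and is independent of $(f_k)_{k\in I_j}$.
By Fubini's theorem we can take $Y_j:=|Z_j(S_{p_j})|$ and $M=1$.

Choosing $\delta$ with $12LD\sqrt\delta\le\eta$, we see from \eqref{eq:tail} and \eqref{eq:Y} that $\Pb(Y_j>\eta)\to0$.
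Hence $\E Y_j\to0$.
Under \eqref{eq:S} these probabilities are summable, so $Y_j\to0$ almost surely by the Borel--Cantelli lemma.

\emph{Conclusion.}
On the event $Y_j\to0$, take the upper limit in \eqref{eq:rec}.
The number $U:=\limsup_ju_j\le D^2$ satisfies $U\le(1-K\tau)U+C\tau^2$, that is, $U\le C\tau/K$.
For $k\in I_j$ we have $d(S_k,y)^2\le u_j+4LD\sigma_j$, so
\[ \limsup_{k\to\infty}d(S_k,y)^2\le\Big(\frac CK+4LD\Big)\frac1N. \]
Taking expectations in \eqref{eq:rec} first, we get the same bound for the upper limit of $\E\,d(S_k,y)^2$.
Letting $N\to\infty$ through the integers proves both claims.
\end{proof}

\begin{remark}
For mean-square convergence, and for almost sure convergence when $\sum_k\lambda_k^2<\infty$, even the windows $W_j$ and Hoeffding's inequality can be dropped.
It suffices to replace \eqref{eq:tail} by Chebyshev's inequality
\[ \Pb(|Z_j(x)|>\eta)\le\Big(\frac{2LD}{\eta}\Big)^2\sum_{k\in I_j}\lambda_k^2. \]
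This covers Sturm's inductive means on bounded $G$ in case (I), for which $f_k=d_{a_k}^2$ with i.i.d.\ points $a_k\in G$ and $\lambda_k=1/(2k+2)$.
\end{remark}

It remains to see that \eqref{eq:S} cannot be weakened.
The real line belongs to both (I) and (II), and has no boundary.

\begin{proposition}\label{P:sharp}
Suppose that $K\lambda_k<1$ for all $k$ and that \eqref{eq:S} fails.
Let $X=\R$, $G=[-1,1]$ and $f_k(x)=\frac K2(x-\varepsilon_k)^2$, where the $\varepsilon_k=\pm1$ are independent fair signs.
Then, for either resolvent, $S_k$ almost surely does not converge to $\E\mu=0$.
\end{proposition}

\begin{proof}
The increment $S_{k+1}-S_k$ is $K\lambda_k(\varepsilon_k-S_{k+1})$ for \eqref{eq:Jup} and $K\lambda_k(\varepsilon_k-S_k)$ for \eqref{eq:Jlow}.
In both cases $S_{k+1}$ lies between $S_k$ and $\varepsilon_k$, hence in $G$.
Summing over $W_j$, we see that $S_k\to0$ forces $T_j:=\sum_{k\in W_j}\lambda_k\varepsilon_k\to0$.

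Choose $\delta$ for which the series in \eqref{eq:S} diverges, and let $j$ be large.
Then $T_j>\delta$ whenever the $m_j(\delta)+1$ largest steps in $W_j$ carry the sign $+1$ and the other terms have nonnegative sum.
So $\Pb(T_j>\delta)\ge2^{-m_j(\delta)-2}$ by symmetry.
The $T_j$ are independent, and the second Borel--Cantelli lemma shows that almost surely $T_j>\delta$ infinitely often.
\end{proof}

\begin{example}\label{E:log}
Let $K=1$ and $\lambda_k=1/\log(k+3)$, which satisfy the hypotheses of \cite[Theorem~6.7]{OP}.
Since $t_k\ge k/\log(k+3)$, for large $j$ every $k\in W_j$ has $k<j^2$, and so $\lambda_k\ge1/(2\log(j+1))$.
Thus $m_j(1/2)\le\log(j+1)$, and \eqref{eq:S} fails.
The sequence of Proposition~\ref{P:sharp} then tends to $0$ in mean square, but almost surely does not converge to $0$.
\end{example}

\end{document}
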